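# Stable localized states in strongly nonlocal singly resonant optical parametric oscillators: Existence, threshold and multi-peak locking

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the existence and nonlinear stability of localized states in the nonlocal mean-field model of a phase mismatched singly resonant optical parametric oscillator, when the pump dispersion is large. In this regime the states consist of narrow peaks. Their amplitudes and positions solve a finite system, and two finite matrices decide their stability. A single peak is stable in an explicit interval of pump amplitudes, whose lower end is sharp and can lie far below the fold of the uniform state. The same interval supports stable states with any number of peaks, any sequence of binary phases, and relative positions as close as desired to any prescribed ones. The theory includes the walk-off and gives the drift speed.

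## I. Introduction

Driven dissipative media can confine energy to a small region surrounded by a quiescent background. In optical resonators such localized states (LSs) circulate as pulses, and they serve as bits and as sources of frequency combs [1]. When the drive is parametric, each pulse can take two opposite phases [2].

Quadratic cavities can sustain these pulses without a Kerr medium. The singly resonant degenerate optical parametric oscillator (DOPO) obeys a mean-field equation with a nonlocal nonlinearity [3], and Nie and Huang found solitons in it at nonzero phase mismatch [4]. Parra-Rivas, Mas Arabí and Leo then mapped its LSs by numerical continuation [5]. They found collapsed snaking at weak pump dispersion. At stronger dispersion they found stable states with different numbers of peaks coexisting in one pump interval. Their analytical solution describes the unstable small-amplitude pulse near the pitchfork bifurcation.

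Later analytical work relies on variational approximations. Reference [6] replaces the nonlocal response by a local one. It estimates the left end of the single-peak branch, but gives no right end. Reference [7] treats a cavity with a Kerr section and approximates the pulse by a Dirac mass inside the convolution. Stability proofs are available for local models, such as the parametrically driven nonlinear Schrödinger equation [8] and the Lugiato–Lefever equation, including its multi-pulse states [9]. We know of no such proof for the nonlocal DOPO.

Here we keep the full response function and take the pump dispersion $\eta_2$ large. We prove three results:

1. A finite system governs the existence and stability of LSs, for any scaled walk-off (Theorem 1).
2. A single peak is stable in an explicit interval, with a sharp lower threshold (Theorem 2).
3. Stable $N$-peak states exist in that same interval for every $N$ (Theorem 3).

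The results are asymptotic: the required size of $\eta_2$ depends on the state and is not computed.

Strongly nonlocal limits are known for conservative solitons [10], and concentration on points where a growth rate vanishes is familiar from selection–mutation equations [11]. Combining a high-order expansion with a spectral bound is also a classical strategy [12]. The new ingredients are an energy inequality for a dispersive cavity with a nonuniform pump, a positivity argument for drifting peaks, and a locking mechanism based on the chirped tail of the response.

Section II introduces the model and its scaling, and Sec. III states the reduction. Sections IV and V apply it to one and to many peaks. Section VI concerns the walk-off, and Sec. VII discusses the scope of the results. The appendices contain the proof of Theorem 1.

## II. The mean-field model

We consider the model of Ref. [5] on the real line, with $\eta_1=1$ and detuning $\Delta<0$:

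$$\partial_t\mathsf A=-(1+i\Delta)\mathsf A-i\partial_x^2\mathsf A+(S-\mathsf J*\mathsf A^2)\bar{\mathsf A}.\tag{1}$$

Here $S>0$ is the pump amplitude and $\mathsf J(x)=\frac1{2\pi}\int \mathsf j(k)e^{-ikx}dk$, with

$$\mathsf j=\frac{1-e^{-iZ}-iZ}{aZ^2},\qquad Z=\varrho-dk-\eta_2k^2,\qquad a=\tfrac12\,\mathrm{sinc}^2(\varrho/2)\neq0 .$$

The parameters $\varrho$ and $d$ are the phase mismatch and the walk-off. We define

$$\gamma=1+i\Delta,\quad S_p=|\gamma|,\quad \epsilon=\eta_2^{-1/3},\quad \delta=d/\sqrt{\eta_2},\quad R=-\varrho-\delta^2/4 .$$

The trivial state has its pitchfork bifurcation at $S_p$. With $x=\sqrt{\eta_2}\,y$ and $\mathsf A=\sqrt a\,A$, Eq. (1) becomes exactly

$$\partial_tA=\mathcal F(A)\equiv-\gamma A-i\epsilon^3\partial_y^2A+(S-K*A^2)\bar A,\tag{2}$$

$$\hat K(q)=\frac iz+\frac{1-e^{iz}}{z^2},\qquad z=R+(q+\delta/2)^2 .\tag{3}$$

We study $\epsilon\to0$ at fixed $\delta$. Three properties of $K$ matter (Appendix A).

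First, $\mathrm{Re}\,\hat K\ge0$. Hence $K_0\equiv K(0)$ has positive real part.

Second, $K$ is bounded, Lipschitz and smooth on each closed half-line. It has a corner at the origin:

$$K(y)=K_0+\tfrac{i\delta}2K_0\,y-\tfrac i2|y|+O(y^2).\tag{4}$$

Third, it has a chirped algebraic tail. For $n=0,1,2$ and a constant $K_\infty\ne0$,

$$K^{(n)}(y)=\Big(-\frac{iy}2\Big)^n\frac{K_\infty}{y^4}\,e^{i\delta y/2-iy^2/4}\big[1+O(|y|^{-1})\big].\tag{5}$$

## III. Point-peak states and their stability

Suppose that $A^2$ is close to $\sum_{j=1}^N\alpha_j^2\,\delta_{y_j}$, a sum of Dirac masses at distinct positions $Y=(y_1,\dots,y_N)$. The signal then sees the depleted pump

$$P(y)=S-\sum_lK(y-y_l)\,\alpha_l^2,$$

and at leading order the amplitudes obey

$$\dot\alpha_j=-\gamma\alpha_j+P(y_j)\bar\alpha_j .\tag{6}$$

At an equilibrium with all $\alpha_j\neq0$ we have $P(y_j)=\gamma\alpha_j/\bar\alpha_j$, so $|P(y_j)|=S_p$. We set

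$$r_j=|\alpha_j|^2,\qquad k_j=(r_j/2)^{1/3},\qquad f_j=\frac{2\,\mathrm{Re}[\bar P(y_j)P'(y_j)]}{|\Delta|\,r_j},$$

where $P'(y_j)$ is the mean of the two one-sided derivatives. By Eq. (4), the right and left slopes of $|P|^2$ at $y_j$ are $|\Delta|r_j(f_j\mp1)$. Thus $|f_j|<1$ means that $|P|$ has a corner maximum at $y_j$.

This corner confines the peak. Its profile $U(\zeta)$ solves a Schrödinger–Newton equation with a constant force $f$ and a drift speed $v$:

$$U''+vU'+\big(\mu+f\zeta-|\zeta|*U^2\big)U=0,\qquad \int U^2=1,\quad\int\zeta U^2=0 .\tag{7}$$

The linearization acts on functions $\phi\perp U$. It is

$$\mathcal S\phi=\phi''+v\phi'+(\mu+f\zeta-|\zeta|*U^2)\phi-2U\,|\zeta|*(U\phi),$$

followed by the orthogonal projection onto $U^\perp$.

**Lemma 1.** *Equation (7) has a smooth family of positive Schwartz solutions $U_f$, $-1<f<1$. Their speed is $v(f)=f/(2\|U_f'\|^2)$, and $v'(f)>0$. The operator $\mathcal S$ has compact resolvent and an algebraically simple eigenvalue $0$, with eigenfunction $U_f'$. The rest of its spectrum lies strictly to the left of the imaginary axis, at a positive distance from it.*

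The solution for $f=0$ is due to Choquard and Stubbe [13]. The lemma is proved in Appendix B. The profile and reduced velocity of peak $j$ are

$$u_j(\xi)=\sqrt{k_j}\,U_{f_j}(k_j\xi),\qquad V_j=|\Delta|\,k_j\,v(f_j).$$

We call $(Y,\alpha)$ a *skeleton* if it satisfies three conditions.

- **(S1)** All $\alpha_j\ne0$, and $\alpha$ is a hyperbolic equilibrium of Eq. (6). We denote its real $2N\times2N$ Jacobian by $\mathsf M$.
- **(S2)** $S<S_p$, all $|f_j|<1$, and $|P(y)|<S_p$ for $y\notin\{y_1,\dots,y_N\}$.
- **(S3)** All $V_j$ equal a common value $c$, and zero is an algebraically simple eigenvalue of $\mathsf D=\partial V/\partial Y$.

In (S3), $\alpha=\alpha(Y)$ is continued by means of (S1). Translation invariance gives $\mathsf D\mathbf 1=0$, where $\mathbf 1=(1,\dots,1)$. Since $K$ decays, (S2) is equivalent to

$$S_p-|P(y)|\ge C^{-1}\min\{1,\mathrm{dist}(y,Y)\}\tag{8}$$

for some $C>0$. This inequality persists under small changes of $Y$ and of the parameters.

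A travelling wave is called *asymptotically stable* if every solution starting close enough to it in $L^2$ converges exponentially in $L^2$ to one of its translates.

**Theorem 1.** *Given a skeleton, Eq. (2) has, for all sufficiently small $\epsilon$, a solution $A_*(y-\epsilon^2c_\epsilon t)$ with $A_*\in H^2$ and*

$$\Big\|A_*-\sum_j\frac{\alpha_j}{\sqrt\epsilon}\,u_j\Big(\frac{y-y_j^\epsilon}{\epsilon}\Big)\Big\|_{L^2}+\sum_j|y_j^\epsilon-y_j|+|c_\epsilon-c|=O(\epsilon).$$

*(i) It is asymptotically stable if all eigenvalues of $\mathsf M$, and all nonzero eigenvalues of $\mathsf D$, have negative real part.*

*(ii) It is spectrally unstable if $\mathsf M$ or $\mathsf D$ has an eigenvalue with positive real part.*

*The required smallness of $\epsilon$ is locally uniform in $(S,\Delta,\varrho,\delta)$.*

The proof occupies Appendices C–E. It separates three rates: amplitudes relax at rate $1$, shapes at rate $\epsilon$, and positions at rate $\epsilon^2$. In the variables of Eq. (1), the width and the height of a peak both scale as $\eta_2^{1/6}$.

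## IV. Single-peak localized states

For one peak at the origin, Eq. (6) gives $S=|\gamma+K_0r|$ and $\alpha^2=rS/(\gamma+K_0r)$. The two solutions are

$$r_\pm=r_f\pm\frac{\sqrt{S^2-S_l^2}}{|K_0|},\qquad r_f=\mathrm{Re}\frac{-\gamma}{K_0},\qquad S_l=\frac{\mathrm{Im}K_0+|\Delta|\,\mathrm{Re}K_0}{|K_0|}.\tag{9}$$

The depleted pump satisfies $|P(y)|=|\gamma+r(K_0-K(y))|$. It therefore stays below $S_p$ for $y\neq0$ whenever

$$0<r<r_m\equiv\inf_{y\ne0}\,2\,\mathrm{Re}\frac{-\gamma}{K_0-K(y)} .\tag{10}$$

The quotient is read as $0$ if its denominator vanishes. Letting $y\to\infty$ gives $r_m\le2r_f$, so Eq. (10) also implies $S<S_p$.

By Eq. (4), the force does not depend on $r$. It equals $f_*=\delta|K_0|S_l/|\Delta|$. We put $S_r=|\gamma+K_0r_m|$ and assume

$$r_m>r_f>0,\qquad|f_*|<1 .\tag{W}$$

**Theorem 2.**

*(a) Assume (W). For $S_l<S<S_r$ and small $\epsilon$, the root $r_+$ gives an asymptotically stable LS. For $S_l<S<S_p$ and small $\epsilon$, the root $r_-$ gives an unstable LS. Both are even and at rest if $\delta=0$.*

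*(b) Condition (W) holds for $\delta=0$, and for all small $\delta$, if*

$$\varrho<0,\qquad 2|\varrho|\,|\Delta|>1+3\sqrt{1+\Delta^2}.\tag{11}$$

*(c) The threshold $S_l$ is sharp. Consider any $H^2$ travelling waves of Eq. (2) with $\epsilon\to0$ and speeds $O(\epsilon^2)$, whose intensities $|A|^2dy$ converge weakly, as finite measures, to a nonzero point mass. Then $S\ge S_l$.*

*Proof.* (a) A perturbation $\alpha\theta$ of the amplitude obeys $\dot\theta=-(\gamma+2K_0r)\theta+\gamma\bar\theta$. Hence

$$\mathrm{tr}\,\mathsf M=-2-4r\,\mathrm{Re}K_0<0,\qquad\det\mathsf M=4|K_0|^2r\,(r-r_f).$$

So $r_+$ is a sink and $r_-$ is a saddle. On the stated intervals both roots satisfy Eq. (10), and (S3) is automatic for $N=1$. Theorem 1 applies. The symmetry is shown in Appendix E.

(b) Let $\delta=0$, so that $R=|\varrho|$ and $f_*=0$. With $X=\sqrt R\,|y|$, define

$$T_1=\int\frac{1-\cos qy}{2\pi z}\,dq=\frac{1-e^{-X}}{2\sqrt R},\qquad T_2=\int\frac{1-\cos qy}{2\pi z^2}\,dq=\frac{1-(1+X)e^{-X}}{4R^{3/2}} .$$

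Equation (3) gives $|K_0-K(y)-iT_1-T_2|\le T_2$. Moreover $T_2\le bT_1$, where $b=1/(2R)$. Therefore $K_0-K(y)=T_1w$, with $w$ in the disc of centre $b+i$ and radius $b$.

Inversion maps this disc onto the disc of centre $b-i$ and radius $b$. It follows that

$$g_-\le\mathrm{Re}(-\gamma/w)\le g_+,\qquad g_\pm=|\Delta|-b\pm bS_p .$$

Condition (11) is exactly $2g_->g_+$, which also forces $g_->0$. Since $T_1$ increases to $1/(2\sqrt R)$ as $|y|\to\infty$,

$$r_m\ge4\sqrt R\,g_->2\sqrt R\,g_+\ge r_f\ge2\sqrt R\,g_->0.\tag{12}$$

The extension to small $\delta$ follows from the persistence of (S2) at a fixed $r\in(r_f,r_m)$.

(c) Multiply the travelling-wave equation by $\bar A$ and integrate. With $m=\int A^2$, concentration at one point gives

$$S\bar m=\gamma\|A\|^2-i\Theta+K_0|m|^2+o(1).$$

The real number $\Theta$ collects dispersion and drift, and satisfies

$$\Theta\ge\epsilon^3\|A'\|^2-C\epsilon^2\|A'\|\|A\|\ge-O(\epsilon).$$

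Multiply the identity by $i\bar K_0/|K_0|$ and take the real part. The term $K_0|m|^2$ drops out, and $\mathrm{Re}K_0>0$ gives $S|m|\ge S_l\|A\|^2-o(1)$. Finally, $|m|\le\|A\|^2$. ∎

In particular, for large $\eta_2$ the upper branch has no Hopf instability on a given compact subinterval of $(S_l,S_r)$. Reference [5] observed no such instability of the single peak in its own parameter range.

For the mismatch $\varrho=-4$ of Ref. [5], condition (11) holds for every $\Delta\le-0.6$. At $\delta=0$ the series (A2) gives $K_0\approx0.0334+0.2663\,i$. For $\Delta=-10$, Eqs. (9) and (12) then give

$$S_l\approx2.24,\qquad S_r>8.9,\qquad S_p\approx10.05 .$$

Nonzero uniform states exist only for $S\ge S_f=(\beta+|\Delta|)/\sqrt{1+\beta^2}\approx4.23$, where $\beta=\mathrm{Im}\,\mathsf j(0)$. Stable LSs thus persist down to about $28\%$ of the pump power $S_f^2$ needed for any continuous-wave signal.

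## V. Multi-peak localized states

Cavity solitons commonly lock through oscillatory tails of the signal field [14]. Here the overlap of the peaks is smaller than any power of $\epsilon$, and they lock through the pump instead. The tail (5) decays slowly, so every pair of peaks interacts. Its quadratic phase allows all pairs to sit in restoring positions at once.

**Theorem 3.** *Assume (W) and $S_l<S<S_r$. Fix $N\ge2$, points $\tau_1^0<\dots<\tau_N^0$ and a tolerance $\sigma>0$. There are arbitrarily large $L$, and positions with $|y_j/L-\tau_j^0|<\sigma$, with the following property. For small $\epsilon$, Eq. (2) has $2^N$ asymptotically stable LSs with peaks at $y_j+O(\epsilon)$, one for each choice of the signs of the $N$ peaks.*

*Proof.* Write $\tau_{jl}=\tau_j-\tau_l$. The polynomials $\tau_{jl}^2$, $j<l$, are linearly independent. We can therefore choose $\tau$ arbitrarily near $\tau^0$ so that the numbers $\tau_{jl}^2$ are rationally independent, and so are the numbers $\tau_{j1}$, $j\ge2$.

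Weyl's theorem states that a polynomial curve is equidistributed on the torus if no nontrivial integer combination of its components is constant [15]. Apply it to the phases $L^2\tau_{jl}^2/4$ and, when $\delta\ne0$, also to $\delta L\tau_{j1}/2$. This gives a sequence $L\to\infty$ along which

$$\bar\gamma K_\infty\,e^{i\delta L\tau_{jl}/2-iL^2\tau_{jl}^2/4}\longrightarrow-|\gamma K_\infty|\qquad\text{for all }j\ne l.\tag{13}$$

Let a star denote the single-peak values at $r_+$. Put $y_j=L\tau_j+s_j/L$, with $s$ bounded and $\sum s_j=0$. By Eq. (5) and the implicit function theorem, Eq. (6) has an equilibrium $\alpha_j=\alpha_*+O(L^{-4})$, with $\nabla_Y\alpha=O(L^{-3})$.

Its matrix $\mathsf M$ is a small perturbation of $N$ copies of the stable single-peak matrix. Near each $y_j$, the function $P$ is close to the single-peak pump together with its one-sided derivatives, and $|P(y_j)|=S_p$ exactly. Far from all peaks, $P$ is close to $S$. Thus (S1) and (S2) hold for large $L$.

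The reduced velocities are

$$V_j=c_*-2k_*v'(f_*)\sum_{l\ne j}\mathrm{Re}\big[\bar\gamma K'(y_j-y_l)\big]+O(L^{-4}),$$

and the $Y$-gradient of the remainder is $O(L^{-3})$. Equations (5) and (13) give, locally in $C^1$ with respect to $s$,

$$L^3(V_j-c_*)\longrightarrow-k_*v'(f_*)|\gamma K_\infty|\sum_{l\ne j}\tau_{jl}^{-3}\sin\frac{\tau_{jl}(s_j-s_l)}2 .$$

The limit vanishes at $s=0$. Since $v'(f_*)>0$, its Jacobian there is a negative multiple of the graph Laplacian with weights $\tau_{jl}^{-2}$. That matrix has a simple zero eigenvalue, with eigenvector $\mathbf 1$, and all its other eigenvalues are negative.

For large $L$, the equations $V_1=\dots=V_N$ therefore have a solution near $s=0$, and $L^2\mathsf D$ is close to this Jacobian. Since $\mathsf D\mathbf 1=0$ exactly, (S3) and the hypothesis of Theorem 1(i) hold.

Finally, the substitution $\alpha_j\to-\alpha_j$ for any one $j$ preserves all these conditions. ∎

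## VI. Implications of the walk-off

Theorem 1 does not require $\delta$ to be small, and Theorems 2(a) and 3 hold wherever (W) does. Under condition (11), this includes all walk-offs $|d|\le\delta_0\sqrt{\eta_2}$, for some $\delta_0>0$ independent of $\eta_2$. The admissible range of $d$ therefore grows without bound with $\eta_2$.

In the variables of Eq. (1), the stable single peak drifts with speed

$$\frac{dx}{dt}=\eta_2^{-1/6}\left[|\Delta|\Big(\frac{r_+}2\Big)^{1/3}v\Big(\frac{\delta|K_0|S_l}{|\Delta|}\Big)+O(\epsilon)\right].$$

For fixed $\delta\neq0$ and small $\epsilon$, the drift has the sign of $d$. At leading order it depends on the pump only through $r_+^{1/3}$. The condition $|f_*|<1$ says that the walk-off must not tilt the depleted pump enough to remove its corner maximum.

## VII. Discussion and conclusions

Reference [5] found numerically that stable LSs with different numbers of peaks share one pump interval. For large pump dispersion we have proved such a coexistence, with nonlinear stability, for any finite collection of peak numbers. The interval is given by Eqs. (9) and (10), and its lower end is optimal for single-peak concentration. The stable states are also more varied than the regular arrays of a snaking diagram: their signs are arbitrary, and their shapes are dense among all configurations.

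The results have three limitations. First, we have no explicit bound on $\eta_2$, so we claim nothing at the values $\eta_2\le1$ studied in Ref. [5]. Second, the required $\eta_2$ depends on $N$ and $L$. Third, we have not proved that $S_r$ is a fold, or that the branches join into a snaking curve. At $S_r$ the depleted pump reaches $S_p$ away from the peak. We expect new peaks to nucleate there, but this remains a conjecture.

## Appendix A: Properties of the kernel

From Eq. (3), $\mathrm{Re}\,\hat K=(1-\cos z)/z^2\ge0$ and $\hat K=\int_0^1(1-s)e^{izs}ds$. Hence $K=e^{i\delta y/2}\tilde K$, with the even function

$$\tilde K(y)=\frac{e^{i\pi/4}}{2\sqrt\pi}\int_0^1\frac{1-s}{\sqrt s}\,e^{iRs-iy^2/(4s)}\,ds .\tag{A1}$$

In particular,

$$K_0=\frac{e^{i\pi/4}}{2\sqrt\pi}\sum_{n\ge0}\frac{(iR)^n}{n!\,(n+\frac12)(n+\frac32)} .\tag{A2}$$

Since $z^2\hat K=1+iz-e^{iz}$, the function $(R-\partial_y^2)^2\tilde K$ equals a constant times $e^{-iy^2/4}$ for $y\neq0$. So $\tilde K$ is smooth on each closed half-line. Its transform is $i/(1+q^2)+O(q^{-4})$, so $\tilde K-\frac i2e^{-|y|}$ is $C^2$. This gives Eq. (4).

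The substitution $s=1/\sigma$ turns the integral in (A1) into

$$\int_1^\infty g(\sigma)e^{-i\sigma y^2/4}d\sigma,\qquad g=(1-\sigma^{-1})\sigma^{-3/2}e^{iR/\sigma}.$$

Here $g(1)=0$, $g'(1)=e^{iR}$ and $g^{(n)}=O(\sigma^{-3/2-n})$. Repeated integration by parts gives an expansion that can be differentiated term by term. It yields Eq. (5), with $K_\infty=-8e^{i(R+\pi/4)}/\sqrt\pi$.

## Appendix B: The peak profile

We prove Lemma 1 in the space $\mathcal X=H^1\cap L^2(|\zeta|d\zeta)$.

**Spectrum of any positive solution.** Let $|f|<1$, and let $U\in\mathcal X$ be a positive solution of Eq. (7). Put

$$n=U^2,\qquad G(\zeta)=\int_{-\infty}^\zeta n,\qquad\Phi=|\zeta|*n,\qquad W=\Phi-f\zeta-\mu .$$

Then $W'=2G-1-f$, so $W$ is convex and grows linearly at both ends. Consequently $\mathcal S$ is sectorial with compact resolvent. By the usual exponential-weight estimates, $U$ and all generalized eigenfunctions of $\mathcal S$ decay faster than any exponential, together with their derivatives.

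The function $\chi=e^{v\zeta/2}U$ is the ground state of $-\partial_\zeta^2+W$. The ground state of a convex potential is log-concave [16], so $w=-U'/U$ is nondecreasing. It solves the Riccati equation $w^2-w'-vw=W$, which implies that $w$ and its derivatives grow at most polynomially. Differentiating gives

$$w''+(v-2w)w'+W'=0 .\tag{B1}$$

At a zero of $w'$, a second differentiation would give $w'''=-2n<0$. This is impossible at a minimum, so $w'>0$.

For $\phi\perp U$, set $h=(\phi/U)'$. This map is injective, and integration by parts gives

$$\int_{-\infty}^\zeta U\phi=-\int\Gamma(\zeta,\eta)h(\eta)\,d\eta,\qquad\Gamma=G(\min\{\zeta,\eta\})-G(\zeta)G(\eta)>0 .$$

It follows that

$$(\mathcal S\phi/U)'=\mathcal Th\equiv h''+(v-2w)h'-2w'h+4\int\Gamma(\zeta,\eta)h(\eta)\,d\eta .$$

In $L^2(\chi^2d\zeta)$, the differential part of $\mathcal T$ is self-adjoint, has compact resolvent and generates a positivity-improving semigroup. The integral part has a positive kernel. It is Hilbert–Schmidt, because log-concavity gives $\Gamma(\zeta,\eta)\le G(\eta)(1-G(\eta))\le Cn(\eta)$.

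The translation mode $\phi=-U'$ gives $\mathcal Tw'=0$, with $w'>0$. We use the Perron–Frobenius theorem for irreducible positive analytic semigroups with compact resolvent [17]. It states that an eigenvalue with a positive eigenfunction is algebraically simple, has a positive adjoint eigenfunction, and has strictly larger real part than all the others. The map $\phi\mapsto h$ sends generalized eigenfunctions of $\mathcal S$ injectively to those of $\mathcal T$. This proves the spectral statement.

**Existence.** For $f=v=0$, the functional $\int U'^2+\frac12\iint|\zeta-\eta|\,n(\zeta)n(\eta)$ has an even positive minimizer of unit mass [13, Theorem 3.1].

At any positive solution, the linearization of Eq. (7) in $(U,\mu,v)$ is Fredholm of index zero. It is injective, because the zero eigenvalue of $\mathcal S$ is simple and $\int\zeta UU'\neq0$. The solution therefore continues smoothly in $f$. It remains positive, because the ground state is simple and isolated.

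By reflection, it suffices to find bounds for $0\le f\le f_1<1$. Let $T=\|U'\|^2=\frac12\int nw'$. Multiplying Eq. (7) by $U'$ and by $U$ gives

$$v=f/(2T)\ge0,\qquad\mu=T+\int\Phi n .$$

Multiplying Eq. (B1) by $n$ and integrating from $\zeta$ to $\infty$ gives

$$nw'=v\int_\zeta^\infty nw'+(1-G)(G-f).$$

Integrate this over the set $G>f$, using $d\zeta\ge dG/\max n$:

$$12\,T\max n\ge(1-f)^3.\tag{B2}$$

Since $\max n\le\sqrt T$, this bounds $T$ from below, and hence bounds $v$.

Next, $\mu-v^2/4$ is the lowest eigenvalue of $-\partial_\zeta^2+\Phi-f\zeta$. This potential is at most $\Phi(0)+2|\zeta|$, so $\mu\le C+\Phi(0)$. Jensen's inequality gives $\int\Phi n\ge\Phi(0)$, and therefore $T\le C$.

Now (B2) bounds $\max n$ from below. The variance of a log-concave density is at most a universal constant times $(\max n)^{-2}$. Thus $\int\zeta^2n$ and $\mu$ are bounded. These bounds and the identity for $\mu$ give compactness in $\mathcal X$. The limits are positive solutions, so the branch extends to all $f<1$. Differentiating the equation and using the decay estimates shows that the dependence on $f$ is smooth in the Schwartz topology.

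**Monotonicity.** Differentiate Eq. (7) in $f$ and set $h=(\partial_fU/U)'$. This gives $\mathcal Th-v'(f)w'+1=0$. Pairing with the positive adjoint eigenfunction yields $v'(f)>0$. ∎

## Appendix C: Expansion to all orders

Let $Y$ range over a small neighbourhood of the skeleton. We seek

$$A^{\rm ap}=\sum_j\epsilon^{-1/2}\alpha_j(Y)\,b_j\Big(\frac{y-y_j}\epsilon\Big),\qquad\dot Y=\epsilon^2V^\epsilon(Y),$$

with $b_j=u_j+O(\epsilon)$ and $V^\epsilon=V+O(\epsilon)$ polynomial in $\epsilon$. Up to overlaps between peaks, the residual at peak $j$ is

$$E_j=-\gamma b_j-i\epsilon b_j''+\epsilon V_j^\epsilon b_j'+\mathcal P_j\bar b_j-\epsilon^2\alpha_j^{-1}V^\epsilon\!\cdot\nabla_Y(\alpha_jb_j),$$

$$\mathcal P_j(\xi)=\frac{\bar\alpha_j}{\alpha_j}\Big[S-\sum_l\alpha_l^2\int K\big(y_j-y_l+\epsilon(\xi-\xi')\big)b_l^2(\xi')\,d\xi'\Big].$$

We expand $K$ in Taylor series, one-sided when $l=j$.

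**Order zero.** The residual vanishes by Eq. (6). Its linearization is

$$(\mathcal L_0b)_j=-2i\gamma\,\mathrm{Im}\,b_j-2\frac{\bar\alpha_j}{\alpha_j}u_j\sum_lK(y_j-y_l)\alpha_l^2\int u_lb_l .$$

Each $b_j$ splits uniquely as $\theta_ju_j+\phi_j+i\gamma\sigma_j$, where $\theta_j\in\mathbb C$ and $\phi_j,\sigma_j$ are real functions orthogonal to $u_j$. On these three parts, $\mathcal L_0$ acts as $\mathsf M$ (up to a change of basis), $0$ and $-2$.

Write $\Pi b=\phi$. Its $j$th component is the part of $\mathrm{Re}(\bar\gamma b_j)$ orthogonal to $u_j$. The equation $\mathcal L_0\beta=e$ is solvable exactly when $\Pi e=0$, and uniquely if we require $\Pi\beta=0$.

**First order.** By Eq. (4), $\mathcal P_j=\gamma+\epsilon\Omega_j+\cdots$, with

$$\Omega_j=\frac{ir_j}2\,|\xi|*u_j^2+\frac{\bar\alpha_j}{\alpha_j}P'(y_j)\,\xi+\text{const}.$$

The solvability condition is

$$|\Delta|u_j''+V_ju_j'+\frac{|\Delta|r_j}2\big(f_j\xi-|\xi|*u_j^2\big)u_j\in\mathbb R\,u_j .$$

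This is Eq. (7) in the variable $\zeta=k_j\xi$, so it holds. We can thus make $E=O(\epsilon^2)$. The resulting equation also fixes $\mathrm{Re}(\bar\gamma\Omega_j)=-|\Delta|k_j^2W(k_j\xi)$, including its constant term.

**Higher orders.** Suppose $E=\epsilon^ne+O(\epsilon^{n+1})$ with $n\ge2$. Add $\epsilon^{n-1}\phi+\epsilon^n\beta$ to $b$, where $\phi=\Pi\phi$, and add $\epsilon^{n-1}\tilde V$ to $V^\epsilon$. Since $\mathcal L_0\phi=0$, the lower orders do not change. Modulo complex multiples of $u_j$, the new coefficient of $\epsilon^n$ is

$$e_j+(\mathcal L_0\beta)_j-i\phi_j''+V_j\phi_j'+\Omega_j\phi_j+ir_ju_j\,|\xi|*(u_j\phi_j)+\tilde V_ju_j' .$$

The omitted multiples do not depend on $\beta$, and $\Pi$ annihilates them. Applying $\Pi$ gives

$$(\Pi e)_j+\mathcal S_j\phi_j+\tilde V_ju_j'=0 ,$$

where $\mathcal S_j$ is $|\Delta|k_j^2\mathcal S$ written in the variable $\xi$. By Lemma 1 there is a unique solution $(\phi_j,\tilde V_j)$ with $\phi_j\perp u_j'$. We then solve for $\beta$. All coefficients are Schwartz functions, smooth in $Y$, and depend only on the differences $y_j-y_l$.

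**The residual.** Since $K$ is bounded, its Taylor remainder of order $n$ is $O(|\epsilon(\xi-\xi')|^n)$ for all $\xi,\xi'$. The overlaps are smaller than any power of $\epsilon$. Hence

$$\mathcal R\equiv\mathcal F(A^{\rm ap})-\epsilon^2V^\epsilon\!\cdot\nabla_YA^{\rm ap}$$

can be made smaller in $L^2$ than any given power of $\epsilon$. Its second $Y$-derivatives are $O(\epsilon^{-2})$. By interpolation, we can truncate the expansion so that $\mathcal R$ and $\nabla_Y\mathcal R$ are both $O(\epsilon^{14})$.

By (S3), the equation $V^\epsilon(Y^\epsilon)=c^{\rm ap}\mathbf 1$ has a unique nearby solution with $\sum y_j^\epsilon=\sum y_j$. It lies within $O(\epsilon)$ of $(Y,c)$. Since $\sum_j\partial_{y_j}A^{\rm ap}=-\partial_yA^{\rm ap}$, we obtain a travelling wave up to an error $O(\epsilon^{14})$. From now on all skeleton quantities are evaluated at $Y^\epsilon$, and $\mathsf D^\epsilon=\partial V^\epsilon/\partial Y=\mathsf D+O(\epsilon)$.

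## Appendix D: The resolvent estimate

We rescale the whole line by $\xi=y/\epsilon$, preserving the $L^2$ norm. Each $u_j$ is now centred at $\xi_j=y_j^\epsilon/\epsilon$, and convolution with $K$ uses the kernel $K(\epsilon(\xi-\xi'))$.

Let $(A,c)$ be any pair within $O(\epsilon^{10})$ of $(A^{\rm ap},c^{\rm ap})$ in $L^2\times\mathbb R$. The linearization in the moving frame is

$$\mathcal L\psi=-\gamma\psi-i\epsilon\psi''+\epsilon c\psi'+(S-K*A^2)\bar\psi-2\bar A\,K*(A\psi).$$

We complexify it by replacing $(\psi,\bar\psi)$ with $\Psi=(\psi_1,\psi_2)$.

Put $Z_j=\epsilon\,\partial_{y_j}A^{\rm ap}=-\alpha_ju_j'+O(\epsilon)$. Differentiating the definition of $\mathcal R$ in $y_k$ gives

$$\mathcal LZ_k=\epsilon^2\sum_j\mathsf D^\epsilon_{jk}Z_j+O(\epsilon^{10}).\tag{D1}$$

Let $\mathcal Z$ be the span of the $Z_j$, and let $\mathcal L^\perp$ be the compression of $\mathcal L$ to $\mathcal Z^\perp$.

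Fix $0<\kappa<1$ smaller than the spectral gaps of all the $\mathcal S_j$. Let $\mathcal G$ be the half-plane $\mathrm{Re}\,\lambda\ge-\kappa\epsilon$, with small fixed discs around any unstable eigenvalues of $\mathsf M$ removed.

**Lemma 2.** *There are constants $C,\Lambda$ such that, for small $\epsilon$ and $\lambda\in\mathcal G$,*

$$\|\Psi\|\le\frac{C\,\|(\lambda-\mathcal L)\Psi\|}{\min\{1,|\lambda|\}}\qquad\text{if }|\lambda|\ge\Lambda\epsilon,\tag{D2}$$

$$\|(\lambda-\mathcal L^\perp)^{-1}\|\le C/\epsilon .\tag{D3}$$

*Proof.* Write $(\lambda-\mathcal L)\Psi=F$. By conjugation symmetry we may assume $\mathrm{Im}\,\lambda\ge0$.

*Step 1: large $|\lambda|$.* The differential operator in the equation for $\psi_2$ has symbol $\lambda+\bar\gamma+i\epsilon(q^2-cq)$, whose modulus is at least $|\lambda|-1$. All other terms are bounded operators. Hence $\|\psi_2\|\le C(\|\Psi\|+\|F\|)/|\lambda|$.

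Pair the equation for $\psi_1$ with $\psi_1$ and take the real part. The nonlocal term has the favourable sign, because $\mathrm{Re}\,\hat K\ge0$. This gives $\|\psi_1\|\le C(\|\psi_2\|+\|F\|)$. Together these prove (D2) for $|\lambda|$ above a fixed constant. Below, $\lambda$ is bounded.

*Step 2: the amplitudes.* Set $\theta_j=(\alpha_j^{-1}\int u_j\psi_1,\ \bar\alpha_j^{-1}\int u_j\psi_2)$. Since $K$ is Lipschitz, $S-K*A^2=P+O(\epsilon)$ uniformly, and

$$\bar A\,K*(A\psi_1)=\sum_{j,l}\bar\alpha_ju_j\,K(y_j-y_l)\,\alpha_l\int u_l\psi_1+O(\epsilon\|\Psi\|)$$

in $L^2$. Testing the equations against the $u_j$ gives $(\lambda-\mathsf M)\theta=O(\|F\|+\epsilon\|\Psi\|)$. Since $\lambda\in\mathcal G$, both $\theta$ and the nonlocal terms are $O(\|F\|+\epsilon\|\Psi\|)$.

*Step 3: the energy inequality.* Put $\mathcal E=(\|F\|+\epsilon\|\Psi\|)\|\Psi\|$ and $I=\int P\psi_2\bar\psi_1$. By Step 2,

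$$(\lambda+\gamma)\|\psi_1\|^2-i\epsilon\|\psi_1'\|^2-\epsilon c\int\psi_1'\bar\psi_1=I+O(\mathcal E),$$

$$(\lambda+\bar\gamma)\|\psi_2\|^2+i\epsilon\|\psi_2'\|^2-\epsilon c\int\psi_2'\bar\psi_2=\bar I+O(\mathcal E).$$

The drift integrals are purely imaginary. Subtracting real parts therefore gives

$$\|\psi_1\|^2-\|\psi_2\|^2=O(\mathcal E).\tag{D4}$$

Multiply the second identity by $\gamma$ and take the real part:

$$(S_p^2+\mathrm{Re}\,\lambda+|\Delta|\,\mathrm{Im}\,\lambda)\|\psi_2\|^2+|\Delta|\epsilon\|\psi_2'\|^2\le S_p|I|+C\epsilon\|\psi_2'\|\|\psi_2\|+C\mathcal E .$$

By (D4),

$$|I|\le\tfrac12\int|P||\Psi|^2\le S_p\|\psi_2\|^2-\tfrac12\int(S_p-|P|)|\Psi|^2+C\mathcal E .$$

The terms $S_p^2\|\psi_2\|^2$ cancel. Moreover, $\mathrm{Re}\,\lambda+|\Delta|\,\mathrm{Im}\,\lambda\ge|\lambda|/C-C\epsilon$, and the drift term is absorbed by Young's inequality. Adding the imaginary parts of the two identities bounds $\epsilon\|\psi_1'\|^2$ by $C(\epsilon\|\psi_2'\|^2+|\lambda|\|\Psi\|^2+\mathcal E)$. Altogether,

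$$|\lambda|\,\|\Psi\|^2+\epsilon\|\Psi'\|^2+\int(S_p-|P|)\,|\Psi|^2\le C\mathcal E .\tag{D5}$$

This proves (D2) for $\Lambda$ large.

*Step 4: the compression.* We claim that $\|\Psi\|\le C\|F\|/\epsilon$ whenever

$$\Psi\perp\mathcal Z,\qquad(\lambda-\mathcal L)\Psi=F+\sum_js_jZ_j .$$

For $|\lambda|\ge\Lambda\epsilon$, set $\tau=(\lambda-\epsilon^2\mathsf D^\epsilon)^{-1}s$. Apply (D2) to $\Psi-\sum\tau_jZ_j$ and use (D1). The norm of this vector controls both $\|\Psi\|$ and $|\tau|$, so the claim follows.

For $\lambda=\epsilon\nu$ with $|\nu|\le\Lambda$, suppose the claim fails. Then there is a sequence with $\epsilon\to0$, $\|\Psi\|+|s|/\epsilon=1$ and $\|F\|=o(\epsilon)$. The parameters may also vary along a convergent sequence, which gives the local uniformity in Theorem 1. Passing to a subsequence, $\nu$ converges and $s/\epsilon\to\tilde s$.

By (D5) and Eq. (8),

$$\|\Psi'\|^2+\int\min\big\{\epsilon^{-1},\min_j|\xi-\xi_j|\big\}\,|\Psi|^2\le C .$$

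Thus the translates $\Psi(\xi_j+\cdot)$ converge locally to limits in $\mathcal X$, and these limits carry all the mass.

The leading order of the equation is $\gamma\psi_1=P(y_j)\psi_2$. So the $j$th limit has the form $(\alpha_j\phi_j,\bar\alpha_j\phi_j)$, with $\phi_j$ complex valued. Step 2 gives $\theta=O(\epsilon)$, hence $\phi_j\perp u_j$. The condition $\Psi\perp\mathcal Z$ gives $\phi_j\perp u_j'$.

Multiply the two equations by $\bar\gamma/(2\alpha_j)$ and $\gamma/(2\bar\alpha_j)$ and add them. The local terms of order one cancel identically. Test the sum against a Schwartz function orthogonal to $u_j$, and divide by $\epsilon$.

Near $\xi_j$, Eq. (4) and $\theta=O(\epsilon)$ give

$$K*(A\psi_1)=\text{const}-\tfrac{i\epsilon}2\alpha_j\,|\xi|*(u_j\psi_1)+O\big(\epsilon^2(1+|\xi-\xi_j|^2)\big),$$

where the constant is $O(\epsilon)$. The constant contributes only $O(\epsilon^2)$ to the tested equation, because the test function is orthogonal to $u_j$. With the expansion of $\mathcal P_j$ from Appendix C, the limit is

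$$(\nu-\mathcal S_j)\phi_j=-\tilde s_ju_j' .$$

By Lemma 1, the operator induced by $\mathcal S_j$ modulo $u_j'$ has no eigenvalue with $\mathrm{Re}\,\nu\ge-\kappa$. So $\phi_j$ is a multiple of $u_j'$. Hence $\phi_j=0$ and $\tilde s_j=0$ for every $j$, which contradicts the normalization.

The claim is an a priori bound on the connected set $\mathcal G$. Since $\lambda-\mathcal L^\perp$ is invertible for large real $\lambda$, it is invertible throughout $\mathcal G$, and (D3) follows. ∎

## Appendix E: Exact states and their stability

On $\mathcal Z\oplus\mathcal Z^\perp$, Eq. (D1) gives

$$\mathcal L=\begin{pmatrix}\epsilon^2\mathsf D^\epsilon+O(\epsilon^{10})&\mathcal B\\ O(\epsilon^{10})&\mathcal L^\perp\end{pmatrix}.\tag{E1}$$

Here $\|\mathcal B\|\le C$, because the $Z_j$ are bounded in $H^2$.

**Existence.** We seek a wave $A^{\rm ap}+\psi$ with speed parameter $c^{\rm ap}+c'$. Write $\psi=\sum\tau_jZ_j+\psi^\perp$ and impose $\sum\tau_j=0$. Since $\partial_\xi A^{\rm ap}=-\sum Z_j$, the equation reads

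$$\mathcal L\psi-\epsilon c'\sum_jZ_j=-\mathcal R+\mathcal N(\psi,c').$$

The map $\mathcal N$ is smooth from $H^2\times\mathbb R$ to $L^2$. It vanishes to second order at the origin, with bounds independent of $\epsilon$.

By (S3), the finite block $(\tau,c')\mapsto\epsilon^2\mathsf D^\epsilon\tau-\epsilon c'\mathbf 1$ has an inverse of size $O(\epsilon^{-2})$. By (E1) and (D3), the left side has an inverse of size $O(\epsilon^{-3})$ into $L^2\times\mathbb R$. Using the equation to bound $\epsilon\psi''$, this becomes $O(\epsilon^{-4})$ into $H^2\times\mathbb R$.

Since $\mathcal R=O(\epsilon^{14})$, the contraction principle gives a unique solution in a ball of radius $O(\epsilon^{10})$. This is the wave $A_*$ of Theorem 1. For $N=1$ and $\delta=0$, every step commutes with reflection about the peak. Uniqueness then makes the wave even and stationary.

**Spectrum.** Lemma 2 and (E1) apply to the exact wave. On $\mathcal G$, the Schur complement of $\lambda-\mathcal L^\perp$ is the analytic $N\times N$ matrix

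$$\lambda-\epsilon^2\mathsf D+O(\epsilon^3).$$

By Rouché's theorem, the spectrum of $\mathcal L$ in $\mathcal G$ consists of exactly $N$ eigenvalues, counted with multiplicity. After division by $\epsilon^2$ they converge to the eigenvalues of $\mathsf D$. The one that corresponds to the simple zero eigenvalue of $\mathsf D$ is exactly zero, by translation invariance. This proves (ii) for $\mathsf D$.

Now let $\lambda_0$ be an unstable eigenvalue of $\mathsf M$, and suppose that $\mathcal L$ has no spectrum in the disc removed around it. Then (D2) on the boundary circle and the maximum principle give $\|(\lambda_0-\mathcal L)^{-1}\|\le C$. But the eigenvector of $\mathsf M$, multiplied by the profiles $u_j$, gives a unit vector with $(\lambda_0-\mathcal L)\Psi=O(\epsilon)$. This contradiction completes (ii).

**Nonlinear stability.** Under the hypotheses of (i), $\mathcal G$ is the whole half-plane. For some $\kappa'>0$, the only spectrum in $\mathrm{Re}\,\lambda\ge-\kappa'\epsilon^2$ is the simple eigenvalue zero. By (D2), the resolvent stays bounded as $|\lambda|\to\infty$ in this half-plane.

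The Gearhart–Prüss theorem states that a strongly continuous semigroup on a Hilbert space decays exponentially if its resolvent is uniformly bounded on the closed right half-plane [18]. Hence $e^{t\mathcal L}$ decays exponentially on the spectral complement of the translation mode.

Because $K$ is bounded, the nonlinearity of Eq. (2) is a bounded cubic map on $L^2$. Because $A_*\in H^2$, its translates form a $C^2$ curve of equilibria in the moving frame. Together with the simple zero eigenvalue and the semigroup decay, these are the hypotheses of the principle of linearized stability with asymptotic phase [19]. It gives exponential convergence to a translate of $A_*$, and completes the proof of Theorem 1. ∎
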